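\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3.0cm,right=3.0cm,bottom=3.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Fl}{\hat\Phi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}

\begin{document}
\title[Every Jordan curve is a funnel section]
{Co-moving sets of continuous flows:\\ every Jordan curve is a funnel section}
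\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We consider the attainable sets of ordinary differential equations with a continuous
right-hand side. The set emanating from a single point is a continuum, called a funnel
section, and it is an old problem to decide which continua arise in this way. Pugh and Wu
left open whether every Jordan curve is a funnel section of an equation in the plane. We
prove that it is. More generally, in every dimension, every locally connected continuum and
every continuous image of the Cantor fan is a funnel section, however it is embedded. The
velocity field can be given any concave spatial modulus of continuity that violates Osgood's
condition, and it is smooth except for at most one point in each time slice.
The proof rests on a characterization of all set-valued flow maps of continuous fields in
terms of nested finite sequences of balls and diffeomorphisms. This characterization also
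shows that the class of funnel sections is the same for all non-Osgood moduli.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Peano's existence theorem provides solutions of the kinematic initial value problem
\begin{equation}\label{eq:ode}
 \dot x(t)=f(t,x(t))\;\mbox{ for } t\in[0,1],\qquad x(0)=x_0\in\R^n,
\end{equation}
as soon as the velocity field $f$ is continuous. We always take $f$ with compact support, so
that solutions exist on the whole interval. By Osgood's theorem \cite{Osgood}, the solution
is unique if
\begin{equation}\label{eq:osgood}
 |f(t,x)-f(t,y)|\le C\,\omega(|x-y|)\qquad\mbox{with}\qquad
 \int_0^1\frac{ds}{\omega(s)}=\infty .
\end{equation}
Without such a condition, a whole funnel of solutions may issue from $x_0$, and the
time-one map has to be replaced by the set-valued map
\begin{equation}\label{eq:flow}
 \Fl_f(x_0):=\{x(1): x(\cdot)\mbox{ solves }\eqref{eq:ode}\}.
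\end{equation}
The attainable set $\Fl_f(x_0)$ is called a \emph{funnel section}. Kneser \cite{Kneser}
proved that it is a continuum, i.e.\ nonempty, compact and connected. Aronszajn
\cite{Aronszajn} showed that the set of solutions itself is an $R_\delta$-set, the
intersection of a decreasing sequence of compact absolute retracts; see \cite{Deimling} for
the extension of both results to differential inclusions.

The converse question, which continua are funnel sections, was studied systematically by
Pugh \cite{Pugh}. He showed that piecewise smooth compact connected polyhedra are funnel
sections, and so are continua whose complement is diffeomorphic to the complement of a
point. He also found a plane continuum that is not a funnel section. Restrictions of a
shape-theoretic nature were obtained by Rogers \cite{Rogers}.

These results do not cover the simplest wild sets. Pugh and Wu \cite{PughWu} took up the
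following question and left it open:
\[
 \mbox{\emph{Is every Jordan curve in $\R^2$ a funnel section of an equation in $\R^2$?}}
\]
They gave a sufficient condition, the pierceability of the curve, and proved that it is not
generic with respect to a natural complete metric on the space of Jordan curves. The
dimension is part of the question. If an extra coordinate is allowed, a parametrized curve
can first be produced as its graph and then be projected; cf.\ \cite{PughWu}. To our
knowledge the question has remained open.

More recently, Bothe and K\"ohne \cite{BK} used attainable sets as the definition of
co-moving volumes in two-phase flows, where slip and phase change destroy uniqueness. Their
model field $(\operatorname{sgn}x_2,x_1)$ shows how such sets acquire new pieces. A particle
that arrives at the origin may wait there for any length of time, and the particles that
leave at different times draw an arc which becomes part of the co-moving set. For
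non-uniqueness on sets of full measure at non-Osgood regularity, see Colombo and Kumar
\cite{ColomboKumar}; the shape of the attainable sets is not the subject there.

Our construction resembles the mechanism of \cite{BK}. A point at which
particles are collected and released is made to travel, so that the released particles draw
a prescribed set, while all other particles are returned to their places. This answers the
question of Pugh and Wu in the affirmative. In fact, let $n\ge1$, let $K\subset\R^n$ be any
locally connected continuum, and let $\omega$ be any concave modulus for which the integral
in \eqref{eq:osgood} converges. Theorem~\ref{thm:main} provides a continuous field $f$ with
spatial modulus $C\omega$ such that
\begin{equation}\label{eq:goal}
 \Fl_f(x)=K\;\mbox{ for } x\in K,\qquad \Fl_f(x)=\{x\}\;\mbox{ for } x\notin K .
\end{equation}
The same holds for every continuous image of the Cantor fan. We obtain this from
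Theorem~\ref{thm:char}, which gives a necessary and sufficient condition for a set-valued map
to be of the form \eqref{eq:flow}. As a consequence, every funnel section is already a
section of a field with modulus $C\omega$.

The following elementary case contains the building block of the construction.

\begin{proposition}[One ball]\label{prop:ball}
Let $K$ be the closed unit ball in $\R^n$. Then \eqref{eq:goal} holds for some continuous
field $f$ with compact support.
\end{proposition}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi(r)=1$ if and only if $r\le1$, and
$\chi(r)=0$ for $r\ge2$. Put $s(t)=(1-2t)^2$ and
\[
 f(t,x)=\dot s(t)\,\chi\Big(\frac{|x|}{s(t)}\Big)\frac{x}{s(t)}\;\mbox{ for } t\ne\tfrac12,
 \qquad f(\tfrac12,x)=0 .
\]
Since $|f|\le2|\dot s|$, this field is continuous. It is smooth away from $(\frac12,0)$ and
satisfies $f(1-t,x)=-f(t,x)$. The curves $s(t)\xi$ with $\xi\in K$ are solutions. They all
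pass through the origin at $t=\frac12$, where one may switch from any of them to any other.
Thus $\Fl_f(x)\supset K$ for $x\in K$.

For a solution starting outside $K$, the ratio $r=|x|/s$ obeys
$\dot r=|\dot s/s|\,(1-\chi(r))\,r$ on $[0,\frac12)$. As $\dot s/s$ is not integrable there,
$r$ exceeds $2$ before time $\frac12$, and the particle comes to rest away from the origin.
It is therefore the only solution with its initial value, and by symmetry it returns to that
value at $t=1$. By the same symmetry, a solution ending outside $K$ has started at its
endpoint.
\end{proof}

We add some remarks on the passage from this example to the general case.\\
\indent
(i) If the proposition is applied in turn to the balls of a finite chain along a path, the
first point spreads over the union of the chain. One cannot simply let the chain become
finer. At bounded speed the time required is comparable to the sum of the radii, and this
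sum is unbounded if the path has infinite length.\\
\indent
(ii) We therefore stop each contraction at a small positive size, run through the next finer
chain inside the contracted ball, and expand again. For a non-Osgood modulus, the time needed
to contract a ball is bounded independently of the contraction factor. Hence the finer chain,
however long, can be made as cheap as we wish. This is repeated inside every ball of every
generation.\\
\indent
(iii) Carrying out a deformation on a shrunken copy goes back to Alexander \cite{Alexander},
and the collapse of nested balls to Brown \cite{Brown}. That a ball is a funnel section is of
course contained in \cite{Pugh}. For the necessity part of Theorem~\ref{thm:char} we cut the
space-time region swept out by the solutions along tilted time slices. The slices are
advanced locally, as in the tent pitching method for space-time meshes \cite{Tent}.\\
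\indent
(iv) Our characterization refers to the ambient space. We do not obtain an intrinsic
description of all funnel sections that are not locally connected, and our fields are not
divergence-free.\\[1ex]
Section~\ref{sec:framework} fixes the notation for set-valued flow maps.
Section~\ref{sec:small} estimates the time needed for two elementary motions at a small scale.
These are combined in Section~\ref{sec:nested} to characterize the flow maps of continuous
fields. Section~\ref{sec:sections} contains the main theorem on funnel sections and its
consequences. A factorization lemma, which is not needed for the main theorem, is proved in
Appendix~\ref{app:tents}.

\section{Set-Valued Flow Framework}\label{sec:framework}
By a \emph{ball} we mean a closed Euclidean ball $B\subset\R^n$ of positive radius. Its
interior is $B^\circ$, and $\kappa B$ is the concentric ball with $\kappa$ times the radius.
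A \emph{homothety} with ratio $\lambda>0$ is a map $S(x)=a+\lambda x$. Smooth means $C^\infty$.

We identify maps and set-valued maps on $\R^n$ with their graphs in $\R^n\times\R^n$ and call
them \emph{relations}. Compositions and inclusions are understood accordingly. For
$A\subset\R^n$ let
\[
 E_A:=\Id\cup(A\times A).
\]
Thus \eqref{eq:goal} says that $\Fl_f=E_K$. A relation $R$ is \emph{supported in} $A$ if
$R\subset E_A$ and $R(x)\neq\emptyset$ for all $x$. Since $E_A\circ E_A=E_A$, compositions of
relations supported in $A$ are supported in $A$. If $R$ is supported in $A$, and $P$ and $H$
are bijections of $\R^n$ that agree on $A$, then
\begin{equation}\label{eq:conj}
 P\circ R\circ P^{-1}=H\circ R\circ H^{-1}.
\end{equation}
Indeed, both sides consist of the pairs $(Px,Py)$ with $(x,y)\in R\cap(A\times A)$ and the
pairs $(z,z)$ with $z\notin P(A)$.

\begin{definition}[Flow map]\label{def:flow}
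For open $U\subset\R^n$, let $\V(U)$ be the set of continuous fields
$f:[0,1]\times\R^n\to\R^n$ that vanish outside $[0,1]\times Q$ for some compact $Q\subset U$.
The relation $\Fl_f$ from \eqref{eq:flow} is the \emph{flow map} of $f$. By $\D(U)$ we denote
the set of flow maps of smooth fields in $\V(U)$; these are diffeomorphisms. We omit $U$ if
$U=\R^n$.
\end{definition}

For a field $f$ given on a compact time interval $I$, we write $\Fl_f^I$ for the set of pairs
$(x(\min I),x(\max I))$, where $x$ runs through the solutions on $I$. The relations of
consecutive intervals compose. If $f$ vanishes outside $I\times Q$ with $Q$ compact, then a
solution that lies outside $Q$ at one instant is constant. Together with Peano's theorem this
shows that
\begin{equation}\label{eq:support}
 \Fl_f^I\;\mbox{ is supported in } Q .
\end{equation}
A composition of two flow maps is a flow map, because time can be reparametrized so that both
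fields vanish at the junction.

\begin{lemma}[Approximate solutions]\label{lem:approx}
Let $f$ be continuous with compact support in $[0,T]\times\R^n$. Let $x_k:[0,T]\to\R^n$ be
Borel curves with $x_k(0)\to x$, $x_k(T)\to y$ and
\[
 \sup_{0\le t\le T}\Big|x_k(t)-x_k(0)-\int_0^t f(s,x_k(s))\,ds\Big|\to0 .
\]
Then $(x,y)\in\Fl_f^{[0,T]}$. In particular, flow maps are closed relations.
\end{lemma}

\begin{proof}
The curves $x_k(0)+\int_0^tf(s,x_k(s))\,ds$ are bounded and uniformly Lipschitz. A subsequence
converges uniformly, and the corresponding $x_k$ have the same uniform limit. This limit
solves the integral equation and joins $x$ to $y$.
\end{proof}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$
with $\omega(0)=0$ and $\omega(s)>0$ for $s>0$. We write
\[
 [f]_\omega:=\sup_t\,\sup_{x\ne y}\frac{|f(t,x)-f(t,y)|}{\omega(|x-y|)} .
\]

\begin{assum}[Non-Osgood modulus]\label{ass:omega}
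The modulus $\omega$ satisfies
\[
 W(r):=\int_0^r\frac{ds}{\omega(s)}<\infty\qquad\mbox{for } r>0 .
\]
\end{assum}

Then $r/\omega(r)\le W(r)\to0$ as $r\to0+$. An example is $\omega(s)=s\log^2s$ for
$0<s\le e^{-2}$, continued as a constant. A compactly supported field with this modulus is
H\"older continuous in $x$ with every exponent below one.

\section{Kinematics at Small Scales}\label{sec:small}
Let Assumption~\ref{ass:omega} hold. For a bounded Lipschitz map $b:\R^n\to\R^n$ put
$C_b:=\max\{\Lip(b),2\sup|b|\}$. Since $\omega$ is concave and nondecreasing,
\begin{equation}\label{eq:scaling}
 |b(x/r)-b(y/r)|\le C_b\min\Big\{1,\frac{|x-y|}{r}\Big\}
 \le C_b\,\frac{\omega(|x-y|)}{\omega(r)}\qquad\mbox{for } r>0 .
\end{equation}
For every nondegenerate compact interval $I$ we fix a smooth nondecreasing function
$\theta_I:I\to[0,1]$ that equals $0$ near $\min I$, equals $1$ near $\max I$, and satisfies
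$\theta_I'\le2/|I|$.

The first lemma says that a small copy of a diffeomorphism can be produced quickly.

\begin{lemma}[Rescaled diffeomorphisms]\label{lem:diffeo}
Let $\varphi\in\D(U)$. There is $c_\varphi>0$ with the following property. If $S$ is a
homothety with ratio $\lambda$ and $|I|\ge c_\varphi W(\lambda)$, then there is a smooth field
$g$ with compact support in $I^\circ\times S(U)$ such that
\[
 [g]_\omega\le1\qquad\mbox{and}\qquad \Fl_g^I=S\circ\varphi\circ S^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=\Fl_b$ with $b\in\V(U)$ smooth, let $C:=1+\sup_tC_{b(t,\cdot)}$, and set
\[
 g(t,x):=\lambda\,\theta_I'(t)\,b\big(\theta_I(t),S^{-1}x\big).
\]
This field has the asserted support and flow map. By \eqref{eq:scaling},
$[g]_\omega\le 2C\lambda/(|I|\,\omega(\lambda))\le2CW(\lambda)/|I|$. Take $c_\varphi=2C$.
\end{proof}

The second lemma is where the failure of Osgood's condition is decisive: its constant does not
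depend on the contraction factor $\mu$.

\begin{lemma}[Contraction of a ball]\label{lem:contract}
Let $0<\kappa<1$. There is $c_\kappa>0$ with the following property. If $B$ is a ball with
center $z$ and radius $r$, if $0<\mu<1$ and if $|I|\ge c_\kappa W(r)$, then there is a smooth
field $g$ with compact support in $I^\circ\times B^\circ$ such that
\[
 [g]_\omega\le1\qquad\mbox{and}\qquad
 \Fl_g^I(x)=z+\mu(x-z)\;\mbox{ for } x\in\kappa B .
\]
\end{lemma}

\begin{proof}
Fix a smooth map $b$ with compact support in the open unit ball such that $b(\xi)=\xi$ for
$|\xi|\le\kappa$. Choose a smooth function $\tilde\omega$ on $[\mu r,r]$ with
$\omega/2\le\tilde\omega\le\omega$, and define $s:I\to[\mu r,r]$ by
\[
 \int_{s(t)}^r\frac{d\sigma}{\tilde\omega(\sigma)}=L\,\theta_I(t),\qquad
 L:=\int_{\mu r}^r\frac{d\sigma}{\tilde\omega(\sigma)}\le2W(r).
\]
Then $s$ is smooth, decreases from $r$ to $\mu r$, is constant near both ends of $I$, and
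satisfies $|\dot s|\le4W(r)\,\omega(s)/|I|$. Put
\[
 g(t,x):=\dot s(t)\,b\Big(\frac{x-z}{s(t)}\Big).
\]
The curves $z+s(t)\xi$ with $|\xi|\le\kappa$ are solutions, which gives the formula for the
flow map. By \eqref{eq:scaling},
$[g]_\omega\le C_b\sup_t|\dot s|/\omega(s)\le4C_bW(r)/|I|$. Take $c_\kappa=4C_b$.
\end{proof}

\section{Flow Maps Generated by Nested Balls}\label{sec:nested}
We now introduce the combinatorial data that encode a flow map.

\begin{definition}[Words and ball systems]\label{def:system}
A \emph{letter} is a ball or an element of $\D$. We put $R(B):=E_B$ for a ball and
$R(\varphi):=\varphi$ for a diffeomorphism. A \emph{word} is a nonempty finite sequence
$w=(\ell_1,\dots,\ell_N)$ of letters, and
\[
 R(w):=R(\ell_N)\circ\dots\circ R(\ell_1).
\]
The word \emph{lies in} an open set $U$ if its balls are contained in $U$ and its
diffeomorphisms belong to $\D(U)$.

A \emph{ball system} is a sequence of words $w_0,w_1,\dots$ such that $w_0$ consists of one
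ball $B_0$, and $w_{k+1}$ is obtained from $w_k$ by substituting, for each occurrence of a
ball $B$, some word that lies in $B^\circ$. The system \emph{generates} the relation
$\bigcap_kR(w_k)$.
\end{definition}

A word that lies in $B^\circ$ also lies in $(\kappa B)^\circ$ for some $\kappa<1$, and its
relation is supported in $\kappa B$. Hence $R(w_{k+1})\subset R(w_k)$. No bound is imposed on
the lengths of the substituted words or on the sizes of their letters.

\begin{theorem}[Characterization of flow maps]\label{thm:char}
Let $n\ge1$ and let $\omega$ satisfy Assumption~\ref{ass:omega}. For a relation $R$ on $\R^n$,
the following are equivalent.
\begin{enumerate}
\item[(a)] $R=\Fl_f$ for some $f\in\V$.
\item[(b)] $R$ is generated by a ball system.
\item[(c)] $R=\Fl_f$ for some $f\in\V$ such that $[f]_\omega<\infty$, the field $f(t,\cdot)$
is smooth for every $t$, and $f$ is smooth outside a compact subset of $[0,1]\times\R^n$ that
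meets each time slice in at most one point.
\end{enumerate}
\end{theorem}

\noindent
For the implication from (b) to (c), each ball receives a time interval that is divided into
three parts. The ball is contracted during the first part and expanded during the last. In the
middle part its substituted word is carried out on the contracted copy. A particle can leave
its original position for good only if it is caught in the balls of all generations.

\begin{proof}
Clearly (c) implies (a). Steps 1--4 show that (b) implies (c), and Step~5 shows that (a)
implies (b).

\vskip2mm
\emph{Notation.}
Let a ball system be given. The occurrences of balls in $w_k$ are called the \emph{nodes of
generation} $k$. A node $v$ has a ball $B_v$ of radius $r_v$ and a substituted word $w^v$. The
occurrences of balls in $w^v$ are the \emph{children} of $v$. Fix $\kappa_v\in(0,1)$ such that
$w^v$ lies in $(\kappa_vB_v)^\circ$. Let $r_0$ be the radius of $B_0$.

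\vskip2mm
\emph{Step 1: allocation of times and scales.}
\vskip1mm
We assign to every node $v$ a compact interval $I_v$ and a homothety $S_v$ with ratio
$\lambda_v$. The ball $S_v(B_v)$ has radius $\rho_v:=\lambda_vr_v$, and we require that
\begin{equation}\label{eq:fit}
 |I_v|\ge3c_{\kappa_v}W(\rho_v).
\end{equation}
For the root we take $S_v=\Id$ and $I_v=[0,T]$, with $T$ so large that \eqref{eq:fit} holds.

Suppose that $I_v$ and $S_v$ have been chosen, and let $N$ be the length of $w^v$. Divide the
middle third of $I_v$ into $N$ consecutive intervals of length $\tau:=|I_v|/(3N)$ and assign
them to the letters of $w^v$ in their order. Since $W(r)\to0$ as $r\to0+$, we can choose
$\mu_v\in(0,1)$ so small that $\lambda':=\mu_v\lambda_v$ satisfies
\begin{equation}\label{eq:choice}
 \tau\ge c_\varphi W(\lambda'),\qquad
 \tau\ge3c_{\kappa_u}W(\lambda'r_u),\qquad
 \sum_{u}\lambda'r_u\le\frac{\rho_v}{2}.
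\end{equation}
Here $\varphi\in\D(B_v^\circ)$ runs through the diffeomorphisms in $w^v$, and $u$ through the
children of $v$. Let $H_v$ be the homothety with ratio $\mu_v$ that fixes the center of
$S_v(B_v)$, and put $S_v':=H_v\circ S_v$. We now place smooth fields, called \emph{pieces},
on subintervals of $I_v$.

On the first third we place the field $g$ from Lemma~\ref{lem:contract} for the ball
$S_v(B_v)$ and the parameters $\kappa_v$ and $\mu_v$. This is possible by \eqref{eq:fit}. Its
flow map $P_v$ is a diffeomorphism with
\begin{equation}\label{eq:PH}
 P_v=H_v\quad\mbox{on } S_v(\kappa_vB_v).
\end{equation}
On the last third we place the reversed field $-g(\min I_v+\max I_v-t,x)$, whose flow map is
$P_v^{-1}$. On the interval assigned to a diffeomorphism $\varphi$ we place the field from
Lemma~\ref{lem:diffeo} with flow map $S_v'\circ\varphi\circ(S_v')^{-1}$.

Finally, for a child $u$, let $I_u$ be the interval assigned to it and let $S_u:=S_v'$. By
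\eqref{eq:choice}, condition \eqref{eq:fit} holds for $u$, so the construction can be
continued. Because $H_v$ maps $S_v(B_v)$ into itself, we have $S_u(B_u)\subset S_v(B_v)$, and
all pieces placed by $v$ or by its descendants vanish outside $I_v\times S_v(B_v)$.

\vskip2mm
\emph{Step 2: regularity of the field.}
\vskip1mm
The time intervals of the pieces have pairwise disjoint interiors, and each piece vanishes near
the ends of its interval. Extend the pieces by zero and let $f$ be their sum on
$[0,T]\times\R^n$. At each time, $f(t,\cdot)$ is either zero or given by a single piece. It is
therefore smooth, and $[f]_\omega\le1$.

Let $\mathcal N_k$ be the set of nodes of generation $k$. By \eqref{eq:choice},
\begin{equation}\label{eq:radii}
 \sum_{v\in\mathcal N_k}\rho_v\le2^{-k}r_0 .
\end{equation}
For $t\in I_v$, the field $f(t,\cdot)$ vanishes on the boundary of $S_v(B_v)$ and outside this
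ball. Hence
\begin{equation}\label{eq:size}
 |f(t,x)|\le\omega(\rho_v)\qquad\mbox{for } t\in I_v,\ x\in\R^n .
\end{equation}
Let $f_k$ be the sum of the finitely many pieces placed by nodes of generation less than $k$.
Then $f_k$ is smooth and vanishes at all times in $\bigcup_{v\in\mathcal N_k}I_v$, while
$f=f_k$ outside the compact set
\[
 \Sigma_k:=\bigcup_{v\in\mathcal N_k}I_v\times S_v(B_v).
\]
By \eqref{eq:radii} and \eqref{eq:size}, $\sup|f-f_k|\le\omega(2^{-k}r_0)\to0$. Thus $f$ is
continuous, and it is smooth outside $\Sigma:=\bigcap_k\Sigma_k$.

Suppose that $(t,x)$ and $(t,y)$ belong to $\Sigma$. For each $k$, the time $t$ lies in an
interval of generation $k+1$, hence in the middle third of some $I_v$ with
$v\in\mathcal N_k$. It then lies in no other interval of generation $k$, and so
$x,y\in S_v(B_v)$. By \eqref{eq:radii}, $x=y$.

\vskip2mm
\emph{Step 3: paths that are free at generation $k$.}
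\vskip1mm
Fix $k$. The interval $[0,T]$ is divided into finitely many subintervals, namely those of the
pieces of $f_k$ and the $I_v$ with $v\in\mathcal N_k$. A \emph{$k$-path} is a continuous curve
$x$ that solves $\dot x=f(t,x)$ on the intervals of the first kind, and that is affine on each
$I_v$, $v\in\mathcal N_k$, with
\[
 \big(x(\min I_v),x(\max I_v)\big)\in E_{S_v(B_v)} .
\]
For a node $v$ of generation $j\le k$, let $w_k^v$ be the part of $w_k$ that descends from
$v$; for $j=k$ this is the single letter $B_v$. Let $Q_k^v$ be the set of endpoint pairs of
$k$-paths on $I_v$.

\emph{Claim.} $Q_k^v=S_v\circ R(w_k^v)\circ S_v^{-1}$.

We use downward induction on $j$. For $j=k$ this is the definition of a $k$-path. Let $j<k$
and put $\tilde R:=S_v\circ R(w_k^v)\circ S_v^{-1}$. In the middle third of $I_v$, the
interval of a diffeomorphism $\varphi$ contributes $S_v'\circ\varphi\circ(S_v')^{-1}$ by
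construction. The interval of a child $u$ contributes $S_v'\circ R(w_k^u)\circ(S_v')^{-1}$ by
the induction hypothesis. The middle third as a whole therefore contributes
\[
 S_v'\circ R(w_k^v)\circ(S_v')^{-1}=H_v\circ\tilde R\circ H_v^{-1}.
\]
The word $w_k^v$ lies in $(\kappa_vB_v)^\circ$, so $\tilde R$ is supported in
$S_v(\kappa_vB_v)$. By \eqref{eq:conj} and \eqref{eq:PH}, we may replace $H_v$ by $P_v$ in
the last expression. Adding the first and the last third gives
\[
 Q_k^v=P_v^{-1}\circ\big(P_v\circ\tilde R\circ P_v^{-1}\big)\circ P_v=\tilde R ,
\]
as claimed. For the root, the claim says that the endpoint pairs of $k$-paths on $[0,T]$ form
exactly the relation $R(w_k)$.

\vskip2mm
\emph{Step 4: identification of the flow map.}
\vskip1mm
Let $x$ be a solution on $[0,T]$. By \eqref{eq:support}, its endpoint pair on each $I_v$
belongs to $E_{S_v(B_v)}$. Replacing $x$ by its affine interpolant on every $I_v$,
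$v\in\mathcal N_k$, produces a $k$-path with the same endpoints. Hence
$\Fl_f^{[0,T]}\subset R(w_k)$ for all $k$.

Conversely, let $(x,y)\in R(w_k)$ for all $k$. By Step~3 there is a $k$-path $x_k$ from $x$ to
$y$. It solves the equation outside the intervals $I_v$, $v\in\mathcal N_k$, and on each of
them it moves by at most $2\rho_v$. Using \eqref{eq:radii} and \eqref{eq:size}, we get
\begin{align*}
 \Big|x_k(t)-x-\int_0^tf(s,x_k(s))\,ds\Big|
 &\le\sum_{v\in\mathcal N_k}\big(2\rho_v+|I_v|\,\omega(\rho_v)\big)\\
 &\le2^{1-k}r_0+T\omega(2^{-k}r_0)
\end{align*}
for all $t\in[0,T]$. Lemma~\ref{lem:approx} yields $(x,y)\in\Fl_f^{[0,T]}$. Thus
$\Fl_f^{[0,T]}=\bigcap_kR(w_k)$, and the field $Tf(Tt,x)$ has all the properties in (c).

\vskip2mm
\emph{Step 5: every flow map is generated by a ball system.}
\vskip1mm
Let $f\in\V$ and choose a ball $B_0$ with $f\in\V(B_0^\circ)$. We construct words $w_k$,
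together with a field $f_v\in\V(B_v^\circ)$ for every node $v$, such that the composition
defining $R(w_k)$ becomes $\Fl_f$ when each $E_{B_v}$ is replaced by $\Fl_{f_v}$. For the root
take $f_v=f$. By \eqref{eq:support}, this property implies $\Fl_f\subset R(w_k)$.

Given $w_k$ and $\delta>0$, apply Lemma~\ref{lem:factor} to each $f_v$, $v\in\mathcal N_k$,
with $U=B_v^\circ$, and substitute the resulting word for $B_v$. The new word $w^\delta$ again
has the stated property. We assert that for sufficiently small $\delta$ all pairs in
$R(w^\delta)$ have distance less than $1/(k+1)$ from $\Fl_f$.

If not, there are $\delta_m\to0$ and chains $x_0^m,\dots,x_N^m$, where $N$ is the length of
$w_k$, with the following properties. The pair $(x_{i-1}^m,x_i^m)$ belongs to the graph of the
$i$-th letter of $w_k$ if this letter is a diffeomorphism. It has distance less than
$\delta_m$ from $\Fl_{f_v}$ if this letter is a node $v$. The pair $(x_0^m,x_N^m)$ has distance
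at least $1/(k+1)$ from $\Fl_f$. These chains lie in $B_0$, since all relations involved fix
the points outside $B_0$. A subsequence converges. As flow maps are closed, the end pair of the
limit chain belongs to $\Fl_f$, a contradiction.

Let $w_{k+1}:=w^\delta$ for such a small $\delta$. Since $\Fl_f$ is closed, we conclude that
$\bigcap_kR(w_k)=\Fl_f$.
\end{proof}

\section{Funnel Sections}\label{sec:sections}
It remains to find a ball system that generates $E_K$. This is possible whenever the points of
$K$ can be joined by an equicontinuous family of paths. The following notion goes back to
Kuperberg \cite{Kuperberg}; we use it in a form adapted to the proof.

\begin{definition}\label{def:upc}
A nonempty compact set $K\subset\R^n$ is \emph{uniformly pathwise connected} if there is a
compact set $\Gamma\subset C([0,1];K)$ such that for all $x,y\in K$ some $\gamma\in\Gamma$
satisfies $\gamma(0)=x$ and $\gamma(1)=y$.
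\end{definition}

\begin{example}\label{ex:upc}
Case a): Let $K=\gamma([0,1])$ for a continuous path $\gamma$. The paths
$s\mapsto\gamma(a+s(b-a))$ with $a,b\in[0,1]$ form a family as required. This covers all arcs
and Jordan curves. By the Hahn--Mazurkiewicz theorem, according to which every locally
connected metric continuum is a continuous image of $[0,1]$ (see \cite[Chapter~VIII]{Nadler}),
it covers all locally connected continua.

Case b): Let $K$ be a continuous image of the cone over a compact metric space, for instance
of the Cantor fan. Join two points of the cone by the two segments to the vertex, and take the
images of these paths. They form a compact family. Such sets need not be locally connected. An
example is a Cantor set of concentric circles together with a radial segment meeting all of
them.
\end{example}

\begin{theorem}[Uniformly pathwise connected sets are funnel sections]\label{thm:main}
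Let $n\ge1$, let $K\subset\R^n$ be uniformly pathwise connected, and let $\omega$ satisfy
Assumption~\ref{ass:omega}. Then there is a continuous field $f:[0,1]\times\R^n\to\R^n$ with
compact support and $[f]_\omega<\infty$ such that
\[
 \Fl_f(x)=K\;\mbox{ for } x\in K,\qquad \Fl_f(x)=\{x\}\;\mbox{ for } x\notin K .
\]
The field can be chosen with the smoothness properties in Theorem~\ref{thm:char}\,(c).
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char} it suffices to construct a ball system that generates $E_K$. Its
words will consist of balls only. Let $\Gamma$ be as in Definition~\ref{def:upc}. For
$\Gamma'\subset\Gamma$ and $J\subset[0,1]$ write
$\Gamma'(J):=\{\gamma(s):\gamma\in\Gamma',\ s\in J\}\subset K$.

\vskip2mm
\emph{Step 1: construction of the system.}
\vskip1mm
Every node $v$ will carry a nonempty compact set $\Gamma_v\subset\Gamma$ and a compact interval
$J_v\subset[0,1]$ such that
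\begin{equation}\label{eq:trace}
 \Gamma_v(J_v)\subset B_v^\circ .
\end{equation}
The root carries $\Gamma$ and $[0,1]$, and $B_0$ is any ball with $K\subset B_0^\circ$.

Let $v$ be a node of generation $k$. The set $\Gamma_v(J_v)$ is compact, so we can choose
\[
 0<\delta<\min\big\{2^{-k-1},\,\dist(\Gamma_v(J_v),\partial B_v)\big\}.
\]
The family $\Gamma_v$ is equicontinuous and totally bounded. Hence we can divide $J_v$ into
consecutive compact intervals $J_1,\dots,J_p$ and cover $\Gamma_v$ by nonempty compact subsets
$\Gamma_1,\dots,\Gamma_q$ so that each set $\Gamma_j(J_i)$ has diameter less than $\delta$.
Let $B_{ij}$ be a ball of radius $\delta$ centered at a point of $\Gamma_j(J_i)$. Then
$\Gamma_j(J_i)\subset B_{ij}^\circ$ and $B_{ij}\subset B_v^\circ$. We substitute for $B_v$ the
word
\[
 (B_{11},\dots,B_{1q},\;B_{21},\dots,B_{2q},\;\dots,\;B_{p1},\dots,B_{pq}),
\]
and let the child with ball $B_{ij}$ carry $\Gamma_j$ and $J_i$. Thus \eqref{eq:trace} is
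preserved.

\vskip2mm
\emph{Step 2: the generated relation is contained in $E_K$.}
\vskip1mm
For $k\ge1$, the balls of generation $k$ have centers in $K$ and radii less than $2^{-k}$.
Therefore $R(w_k)$ is supported in the closed $2^{-k}$-neighborhood of $K$. If
$(x,y)\in R(w_k)$ for all $k$ and $x\ne y$, it follows that $x,y\in K$.

\vskip2mm
\emph{Step 3: the generated relation contains $E_K$.}
\vskip1mm
Fix $k$, and let $w_k^v$ again denote the part of $w_k$ that descends from a node $v$ of
generation at most $k$. Every $R(w_k^v)$ contains the identity, since all letters are balls.

\emph{Claim.} $\big(\gamma(\min J_v),\gamma(\max J_v)\big)\in R(w_k^v)$ for every
$\gamma\in\Gamma_v$.

If $v$ has generation $k$, this follows from \eqref{eq:trace}. Otherwise assume the claim for
the children of $v$, and choose $j$ with $\gamma\in\Gamma_j$. For $i=1,\dots,p$, use the child
with ball $B_{ij}$ to pass from $\gamma(\min J_i)$ to $\gamma(\max J_i)$, and use the identity
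for all other children. The children $B_{1j},\dots,B_{pj}$ occur in this order, so the claim
holds for $v$.

For the root we obtain $(\gamma(0),\gamma(1))\in R(w_k)$ for all $\gamma\in\Gamma$. Hence
$K\times K\subset R(w_k)$, and so $E_K\subset R(w_k)$ for every $k$.
\end{proof}

Example~\ref{ex:upc} and Kneser's theorem now give the answer to the question of Pugh and Wu,
together with a classification of the locally connected funnel sections.

\begin{corollary}[Jordan curves and Peano continua]\label{cor:jordan}
Every Jordan curve in $\R^2$ is a funnel section of an equation in $\R^2$. For every $n\ge1$,
a nonempty compact locally connected subset of $\R^n$ is a funnel section of an equation in
$\R^n$ if and only if it is connected.
\end{corollary}

In particular, wild arcs, wild knots and wild spheres in $\R^3$ are funnel sections in $\R^3$,
and the Sierpi\'nski carpet is a funnel section in the plane.

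Theorem~\ref{thm:char} also applies to sets that are not path connected. Call a set
\emph{smoothly cellular} if it is the intersection of smoothly embedded closed $n$-discs
$A_k\subset\R^n$ with $A_{k+1}\subset A_k^\circ$. By the Riemann mapping theorem, every plane
continuum with connected complement is of this kind.

\begin{corollary}[Finite unions]\label{cor:unions}
Let the continuum $K\subset\R^n$ be a finite union of sets, each of which is uniformly pathwise
connected or smoothly cellular. Then the conclusion of Theorem~\ref{thm:main} holds for $K$.
\end{corollary}

\begin{proof}
Let first $A=\bigcap_kA_k$ be smoothly cellular, where we may assume that $A_0=B_0$ is a ball.
We use the disc theorem \cite[Chapter~8, Theorem~3.1]{Hirsch} in the following form: a smoothly
embedded closed $n$-disc in the interior of a ball $B$ equals $\varphi(B')$ for some ball
$B'\subset B^\circ$ and some $\varphi\in\D(B^\circ)$.

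Suppose that $w_k$ contains exactly one ball $B_k$, and that it has the form
$(\psi_k^{-1},B_k,\psi_k)$ after adjacent diffeomorphisms have been composed, with
$\psi_k(B_k)=A_k$. This holds for $k=0$ with $\psi_0=\Id$. Write
$\psi_k^{-1}(A_{k+1})=\varphi(B_{k+1})$ with $B_{k+1}\subset B_k^\circ$ and
$\varphi\in\D(B_k^\circ)$, and substitute $(\varphi^{-1},B_{k+1},\varphi)$ for $B_k$. The new
word has the same form, with $\psi_{k+1}=\psi_k\circ\varphi$. Since $R(w_k)=E_{A_k}$, the
system generates $E_A$. Thus $E_A$ is a flow map.

If $K_1\cap K_2\ne\emptyset$, then
$E_{K_1\cup K_2}=E_{K_1}\circ E_{K_2}\circ E_{K_1}$. As $K$ is connected, its finitely many
compact parts can be ordered so that each meets the union of the preceding ones. By induction
$E_K$ is a flow map, and Theorem~\ref{thm:char} provides the regularity.
\end{proof}

Finally, Osgood's condition is the only regularity threshold for the shape of funnel sections.

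\begin{corollary}[Independence of the modulus]\label{cor:modulus}
Let $\omega$ be a modulus. If $\int_0^1ds/\omega(s)=\infty$, then all funnel sections of fields
with $[f]_\omega<\infty$ are points. If the integral is finite, then every funnel section of a
continuous field in $\R^n$ is a funnel section of a field in $\R^n$ with $[f]_\omega<\infty$.
\end{corollary}

\begin{proof}
The first assertion is Osgood's theorem. The second is the implication from (a) to (c) in
Theorem~\ref{thm:char}.
\end{proof}

\begin{remark}
By Aronszajn's theorem, every funnel section is a continuous image of an $R_\delta$-set.
Theorem~\ref{thm:main} shows that this necessary condition is sufficient, for every embedding,
when the $R_\delta$-set is an interval or a cone. We do not know whether it is sufficient in
general. By Theorem~\ref{thm:char}, this is a question about ball systems alone.
\end{remark}

\appendix
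\section{Factorization along tilted time slices}\label{app:tents}
We prove the lemma that was used in Step~5 of the proof of Theorem~\ref{thm:char}. It splits a
flow map exactly into diffeomorphisms and flow maps with small supports. The supports are so
small that little is changed if arbitrary motions are allowed inside them.

\begin{lemma}[Factorization]\label{lem:factor}
Let $U\subset\R^n$ be open, $f\in\V(U)$ and $\delta>0$. There are a word $w$ that lies in $U$
and, for each occurrence of a ball $B$ in $w$, a field $f_B\in\V(B^\circ)$, such that the
following holds.
\begin{enumerate}
\item[(i)] The composition defining $R(w)$ becomes $\Fl_f$ when each $E_B$ is replaced by
$\Fl_{f_B}$.
\item[(ii)] Every pair in $R(w)$ has distance less than $\delta$ from $\Fl_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact set $Q\subset U$ with $f\in\V(Q^\circ)$. Let $\varepsilon>0$, and take a
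smooth $g\in\V(Q^\circ)$ with $\sup|f-g|\le\varepsilon$. Divide $[0,1]$ into intervals
$[t_j,t_j+h]$ of equal length $h$, which will be small depending on $\varepsilon$ and $g$.
Constants $C_1,C_2$ depend only on $n$.

\vskip2mm
\emph{Step 1: passage to a co-moving frame.}
\vskip1mm
Fix $j$, and let $\varphi_t$, $0\le t\le h$, be the flow of $g$ from time $t_j$ to time
$t_j+t$. For small $h$ we have $\|(D\varphi_t)^{-1}\|\le2$, uniformly in $j$. The substitution
$x(t_j+t)=\varphi_t(y(t))$ turns $\dot x=f(t,x)$ into $\dot y=e(t,y)$, where
\[
 e(t,y):=D\varphi_t(y)^{-1}(f-g)\big(t_j+t,\varphi_t(y)\big).
\]
The field $e$ is continuous, vanishes for $y\notin Q$, and satisfies $|e|\le2\varepsilon$.
Moreover,
\begin{equation}\label{eq:frame}
 \Fl_f^{[t_j,t_j+h]}=\varphi_h\circ\Fl_e^{[0,h]},\qquad \varphi_h\in\D(U).
\end{equation}

\vskip2mm
\emph{Step 2: the tilted slices.}
\vskip1mm
Fix a smooth function $\chi\ge0$ with compact support in $(-1,1)^n$ whose integer translates
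sum to one, and put $C_1:=\sup\sum_{a\in\Z^n}|\nabla\chi(\cdot-a)|$. Let
$\rho:=4C_1\varepsilon h$. Consider those functions $\chi(y/\rho-a)$, $a\in\Z^n$, whose support
meets $Q$. Each is supported in the interior of the ball with center $\rho a$ and radius
$\sqrt n\rho$. For small $h$ these balls lie in $U$ and in the $1$-neighborhood of $Q$.

Fix an integer $m>2\sqrt n$. Balls whose indices $a$ are congruent modulo $m\Z^n$ are disjoint.
We list the functions as $\chi_1,\dots,\chi_M$ and the balls as $B_1,\dots,B_M$, one congruence
class after the other. For $\sigma\in[i-1,i]$, $1\le i\le M$, define
\[
 \tau_\sigma(y):=h\Big(\sum_{l<i}\chi_l(y)+(\sigma-i+1)\chi_i(y)\Big).
\]
Then $0\le\tau_\sigma\le h$, $\tau_0=0$, and $\tau_M=h$ on $Q$. Furthermore
$|\nabla\tau_\sigma|\le C_1h/\rho=1/(4\varepsilon)$, so that
\begin{equation}\label{eq:transversal}
 |\nabla\tau_\sigma(y)\cdot e(t,y)|\le\tfrac12 .
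\end{equation}
Thus the solutions of $\dot y=e$ cross the slices $t=\tau_\sigma(y)$ transversally. For
$\sigma\in[i-1,i]$ put
\[
 q_i(\sigma,y):=\frac{h\chi_i(y)}{1-\nabla\tau_\sigma(y)\cdot e(\tau_\sigma(y),y)}\ge0,
 \qquad f_i(\sigma,y):=q_i(\sigma,y)\,e(\tau_\sigma(y),y).
\]
After a shift of its time interval, $f_i$ belongs to $\V(B_i^\circ)$.

\vskip2mm
\emph{Step 3: exact factorization.}
\vskip1mm
We show that
\begin{equation}\label{eq:tents}
 \Fl_e^{[0,h]}=\Fl_{f_M}\circ\dots\circ\Fl_{f_1}.
\end{equation}
All fields vanish outside $Q$, so only solutions in $Q$ have to be considered.

Let $y$ solve $\dot y=e$ on $[0,h]$. By \eqref{eq:transversal}, the function
$t\mapsto t-\tau_\sigma(y(t))$ has derivative at least $\frac12$. It is nonpositive at $0$ and
nonnegative at $h$, so it has a unique zero $t(\sigma)$, with $t(0)=0$ and $t(M)=h$. By the
implicit function theorem, $t(\cdot)$ is $C^1$ on each $[i-1,i]$, with
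$t'(\sigma)=q_i(\sigma,y(t(\sigma)))$. Hence $\eta(\sigma):=y(t(\sigma))$ solves
$\eta'=f_i(\sigma,\eta)$ there. It has the same endpoints as $y$.

Conversely, let $\eta:[0,M]\to Q$ be continuous and solve $\eta'=f_i(\sigma,\eta)$ on each
$[i-1,i]$. Then $t(\sigma):=\tau_\sigma(\eta(\sigma))$ satisfies
\[
 t'=h\chi_i+q_i\,\nabla\tau_\sigma\cdot e=q_i\ge0,\qquad \eta'=e(t,\eta)\,t' .
\]
So $t(\cdot)$ is nondecreasing from $0$ to $h$, and
$|\eta(\sigma)-\eta(\sigma')|\le2\varepsilon|t(\sigma)-t(\sigma')|$. Consequently
$\eta=y\circ t$ for a Lipschitz curve $y$ on $[0,h]$. A change of variables gives
\[
 y(t(\sigma))-y(0)=\int_0^{t(\sigma)}e(s,y(s))\,ds\qquad\mbox{for }\sigma\in[0,M],
\]
so $y$ solves $\dot y=e$. This proves \eqref{eq:tents}.

Let $w$ be the concatenation, in the order of increasing $j$, of the words
$(B_1,\dots,B_M,\varphi_h)$, with the fields $f_i$ attached to the balls $B_i$. Then (i)
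follows from \eqref{eq:frame} and \eqref{eq:tents}.

\vskip2mm
\emph{Step 4: free motion inside the balls.}
\vskip1mm
Under $E_{B_M}\circ\dots\circ E_{B_1}$, a point is moved by at most one ball from each of the
$m^n$ classes, since the balls of a class are disjoint. Its displacement is therefore at most
$2\sqrt n\,m^n\rho=C_2\varepsilon h$. Hence every pair in $R(w)$ consists of the endpoints of a
curve $x$ that follows the flow of $g$, except for a jump of size at most $C_2\varepsilon h$
immediately after each $t_j$. Such a curve satisfies
\[
 \Big|x(t)-x(0)-\int_0^tf(s,x(s))\,ds\Big|\le(C_2+1)\varepsilon\qquad\mbox{for } t\in[0,1].
\]
Points outside the $1$-neighborhood of $Q$ are fixed by both $R(w)$ and $\Fl_f$. If (ii) failed
along a sequence $\varepsilon\to0$, we would thus obtain a bounded sequence of pairs that stay
at distance at least $\delta$ from $\Fl_f$. By Lemma~\ref{lem:approx}, a subsequence would
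converge to an element of $\Fl_f$, which is impossible. Hence (ii) holds for small
$\varepsilon$.
\end{proof}

\end{document}
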